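\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\bf L\'evy-Khintchine type representation without duality\\ and control of the drift of semi-Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $m$ be a Radon measure with full support on an open set $U\subset\R^n$. We strengthen the two representation theorems of Sun and Zhang for sub-Markovian semigroups on $U$.
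\begin{enumerate}
\item[(i)] If the generator $A$ on $L^p(U;m)$ has $C_0^\infty(U)$ in its domain, then $A$ is almost everywhere a L\'evy type operator with unique $L^p_{loc}$ coefficients. Nothing is required of the co-generator.
\item[(ii)] Every semi-Dirichlet form with $C_0^\infty(U)$ in its domain has a L\'evy-Khintchine type representation on all of $U$. The form is dominated by its diffusion, jumping and killing parts, with a constant that depends only on the sector constant $\kappa$.
\item[(iii)] If there are no jumps, the form is equivalent to a symmetric Dirichlet form, with the optimal constants $(\kappa\pm\sqrt{\kappa^2-1})^2$. This characterizes the possible drifts. With jumps, such an equivalence can fail.
\end{enumerate}
The comparison results and a LeJan type transformation rule are also proved for arbitrary regular semi-Dirichlet forms.
\vskip 0.4cm
\noindent{\it Keywords:} Dirichlet generator; semi-Dirichlet form; L\'evy-Khintchine type representation; sector condition; form-bounded drift; LeJan type transformation rule
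\end{abstract}

\section{Introduction and main results}

The L\'evy-Khintchine formula writes the generator of a L\'evy process as the sum of a second order term, a drift and a compensated jump integral (cf. \cite[Theorem 31.5]{Sa}). Courr\`ege \cite{Cou} found the same structure, with variable coefficients and a killing term, in every operator from $C_0^\infty(\R^n)$ to $C(\R^n)$ that obeys the positive maximum principle. If $A$ generates a semigroup on an $L^p$-space, then $Au$ is defined only almost everywhere. If $A$ comes from a form, then $Au$ may be only a distribution. We study these two situations.

Throughout, $U\subset\R^n$ is open, $m$ is a positive Radon measure on $U$ with full support, $d$ is the diagonal, and the subscript in $C_0$ indicates compact support. We fix $\delta>0$ and write
$$
u^\sharp(x,y):=u(y)-u(x),\qquad \eta_i(x,y):=(y_i-x_i)I_{\{|x-y|\le\delta\}}.
$$
By {\it characteristics} we mean a quadruple $(\nu,b,J,K)$ of the following kind. The matrix $\nu=(\nu_{ij})$ is symmetric and consists of signed Radon measures on $U$, with $\sum c_ic_j\nu_{ij}\ge0$ for all $c\in\R^n$. The components $b_i$ of $b$ are distributions on $U$. The measure $K$ is a positive Radon measure on $U$. Finally, $J$ is a positive measure on $U\times U\backslash d$ with $\int_{U\times L}(1\wedge|x-y|^2)J(dxdy)<\infty$ for all compact $L\subset U$. The associated bilinear form on $C_0^\infty(U)$ is
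\begin{align}\label{LK}
\E(u,v)={}&-\frac12\sum_{i,j=1}^n\int_U v\,\partial_i\partial_ju\,d\nu_{ij}-\sum_{i=1}^n\br{b_i,v\partial_iu}\nonumber\\
&+\int_{U\times U\backslash d}2\Big(u^\sharp-\sum_{i=1}^n\eta_i\,\partial_iu(y)\Big)v(y)J(dxdy)+\int_Uuv\,dK.
\end{align}

We write $(\cdot,\cdot)$ for the inner product of $L^2(m)$, $\E_1:=\E+(\cdot,\cdot)$ and $\E(u):=\E(u,u)$. As in \cite{MR}, a coercive closed form is densely defined, nonnegative and closed, and satisfies the sector condition
\begin{equation}\label{sector}
|\E_1(u,v)|\le\kappa\,\E_1(u)^{1/2}\E_1(v)^{1/2}
\end{equation}
for some $\kappa\ge1$. It is a semi-Dirichlet form if its semigroup is sub-Markovian.

The closest earlier work is that of Sun and Zhang \cite{SZ}. Let $U^\delta$ be the set of points of $U$ at distance more than $\delta$ from $\partial U$. For $u,v\in C_0^\infty(U^\delta)$, they obtained the version of (\ref{LK}) in which the first two terms are replaced by
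\begin{equation}\label{SZform}
\frac12\sum_{i,j=1}^n\int_U\partial_iu\,\partial_jv\,d\nu_{ij}+\sum_{i=1}^n\br{\Psi_i^\delta,v\partial_iu}+\sum_{i=1}^n\int_{U\times U\backslash d}\eta_i\,(v\partial_iu)^\sharp\,dJ .
\end{equation}
In \cite[Theorem 1.2]{SZ}, $\E(u,v)=(-Au,v)$, where $A$ generates a sub-Markovian contraction semigroup on $L^2(U;m)$ and the test functions lie in the domains of both $A$ and the co-generator $\hat A$. The $\Psi_i^\delta$ are then measures. In \cite[Theorem 1.4]{SZ}, $\E$ is a semi-Dirichlet form subject to a continuity assumption, and the $\Psi_i^\delta$ are distributions. They are shown to have order at most one under the further assumption that $\E$ is locally dominated by Dirichlet forms \cite[Assumption 2.8, Corollary 2.9]{SZ}.

We first identify exactly which forms have the representation (\ref{LK}). Let $U_\Delta=U\cup\{\Delta\}$ be the one-point compactification, and extend functions with compact support by $0$ at $\Delta$. Consider the following bilinear maximum principle, for finite families of test functions $f_k,g_k$:
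\begin{equation}\tag{MP}
\sum_kf_k^\sharp(x,y)g_k(y)\ge0\ \text{ on }U_\Delta\times U\quad\Longrightarrow\quad\sum_k\E(f_k,g_k)\ge0 .
\end{equation}

\begin{thm}\label{T1}
Let $\E$ be a bilinear form on $C_0^\infty(U)$ such that $\E(u,\cdot)$ is a distribution for each $u$. Then $\E$ has the representation (\ref{LK}) if and only if it satisfies {\rm(MP)}. The characteristics are unique.

In particular, (\ref{LK}) holds for $\E(u,v):=\lim_{t\downarrow0}t^{-1}\int(u-P_tu)v\,dm$ whenever $(P_t)_{t>0}$ is a sub-Markovian semigroup on some $L^p(U;m)$ and this limit exists in $\R$ for all $u,v\in C_0^\infty(U)$.
\end{thm}

For generators we can drop the hypothesis on $\hat A$, contractivity, and the restrictions to $p=2$ and to $U^\delta$. The conclusion becomes a pointwise formula.

\begin{thm}\label{T2}
Let $1\le p<\infty$ and let $(A,D(A))$ generate a strongly continuous sub-Markovian semigroup on $L^p(U;m)$. Suppose that $C_0^\infty(U)\subset D(A)$. Then $C_0^2(U)\subset D(A)$, and for each $u\in C_0^2(U)$ and $m$-a.e. $y\in U$,
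\begin{align}\label{pointwise}
Au(y)={}&\frac12\sum_{i,j=1}^na_{ij}(y)\partial_i\partial_ju(y)+\sum_{i=1}^n\beta_i(y)\partial_iu(y)-c(y)u(y)\nonumber\\
&+\int_{U\backslash\{y\}}\big(u(x)-u(y)-(x-y)\cdot\nabla u(y)I_{\{|x-y|\le\delta\}}\big)N(y,dx).
\end{align}
Here $(a_{ij})$ is symmetric and nonnegative definite, $c\ge0$, and $N$ is a positive kernel with $N(y,\{y\})=0$. The functions $a_{ij}$, $\beta_i$, $c$ and $y\mapsto\int(1\wedge|x-y|^2)N(y,dx)$ belong to $L^p_{loc}(U;m)$. The coefficients $a,\beta,c,N$ are unique up to an $m$-null set.
\end{thm}

Formulas of this type for $L^p$-generators were obtained under additional regularity conditions, by reduction to Courr\`ege's theorem, in \cite{FJS,Sc}. A probabilistic counterpart for Markov semimartingales is in \cite{CJPS}. Remark \ref{recover} deduces \cite[Theorem 1.2]{SZ} from Theorem \ref{T2}. Example \ref{exA} gives a generator covered by Theorem \ref{T2} for which the $\Psi^\delta_i$ are not all measures.

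We now come to semi-Dirichlet forms. Theorem \ref{T1} allows the drift $b$ to be any distribution. Our main finding is that the sector condition alone forces $b$ to be controlled by the other characteristics. For a relatively compact open subset $O$ of $U$ and $u\in C_0^\infty(O)$, put
$$
N_O(u):=\sum_{i,j=1}^n\int_U\partial_iu\,\partial_ju\,d\nu_{ij}+2\int_{U\times O\backslash d}(u^\sharp)^2dJ+\int_Uu^2\,d(K+m).
$$
This quantity does not involve $b$.

\begin{thm}\label{T3}
Let $(\E,D(\E))$ be a semi-Dirichlet form on $L^2(U;m)$ with $C_0^\infty(U)\subset D(\E)$, and let $O$ be a relatively compact open subset of $U$.

\noindent(i) The representation (\ref{LK}) holds on $C_0^\infty(U)$, with unique characteristics.

\noindent(ii) Every Lipschitz function with compact support in $U$ belongs to $D(\E)$, and
\begin{equation}\label{dom}
\E_1(u)\le3\kappa^2N_O(u),\qquad u\in C_0^\infty(O).
\end{equation}

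\noindent(iii) If $O$ has diameter at most $\delta$, then $|\br{b_i,g}|\le C_ON_O(g)^{1/2}$ for $g\in C_0^\infty(O)$. In particular, each $b_i$ has order at most one.

Conversely, a coercive closed form that has $C_0^\infty(U)$ as a core and is given there by (\ref{LK}) is a semi-Dirichlet form.
\end{thm}

The order one in (iii) is attained (Example \ref{exA}). The bound (\ref{dom}) also implies that the local domination assumed in \cite{SZ} always holds (Remark \ref{auto}).

When $J=0$, the estimate becomes two-sided and global. In this case (\ref{LK}) reads
\begin{equation}\label{local}
\E(u,v)=\Q(u,v)+\sum_{i=1}^n\br{\Psi_i,v\partial_iu},\quad
\Q(u,v):=\frac12\sum_{i,j=1}^n\int_U\partial_iu\,\partial_jv\,d\nu_{ij}+\int_Uuv\,dK,
\end{equation}
where $\Psi_i=-b_i+\frac12\sum_j\partial_j\nu_{ij}$.

\begin{thm}\label{T4}
Let $(\nu,b,0,K)$ be characteristics. The form (\ref{local}) on $C_0^\infty(U)$ is the restriction of a semi-Dirichlet form on $L^2(U;m)$ if and only if the following hold on $C_0^\infty(U)$ for some constant $C>0$:
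\begin{enumerate}
\item[(a)] $\Q$ is closable on $L^2(U;m)$;
\item[(b)] $|\sum_i\br{\Psi_i,v\partial_iu}|\le C\,\Q_1(u)^{1/2}\Q_1(v)^{1/2}$;
\item[(c)] $\E(u)\ge0$ and $\Q_1(u)\le C\,\E_1(u)$.
\end{enumerate}
In that case, with $\kappa$ as in (\ref{sector}),
\begin{equation}\label{two}
\big(\kappa-\sqrt{\kappa^2-1}\big)^2\Q_1(u)\le\E_1(u)\le\big(\kappa+\sqrt{\kappa^2-1}\big)^2\Q_1(u)
\end{equation}
for all $u\in C_0^\infty(U)$. Both constants are optimal for every $\kappa\ge1$.
\end{thm}

The usual way to construct a non-symmetric diffusion is to add a form-bounded drift to a symmetric Dirichlet form. Theorem \ref{T4} says that every local semi-Dirichlet form with core $C_0^\infty(U)$ arises in this way. For instance, suppose that $U=\R^n$, $m=dx$, and $\nu,K$ have bounded densities. Then (b) forces $\Psi\cdot\nabla$ to be bounded from $H^1$ to $H^{-1}$, and such distributions have been described by Maz'ya and Verbitsky \cite{MV}. Jumps change the picture. Example \ref{exC} gives a semi-Dirichlet form with core $C_0^\infty(\R)$ whose domain is not the domain of any symmetric Dirichlet form.

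Let us recall what is known on general state spaces. Regular symmetric Dirichlet forms are described by the Beurling-Deny formula and LeJan's transformation rule (cf. \cite[\S3.2]{FOT}). Hu, Ma and Sun \cite{HMS} extended the Beurling-Deny formula to semi-Dirichlet forms, for pairs of functions satisfying a principal value integrability condition. The further calculus of semi-Dirichlet forms has been developed under extra hypotheses:
\begin{itemize}
\item two-sided local control by Dirichlet forms, for diffusions, in \cite[Assumption 2.3]{MMS};
\item a contraction property, condition $(\E.5)$, in Oshima's book \cite{Os};
\item a product estimate for bounded functions in \cite[Assumption 2.3]{MSW};
\item local domination and finiteness of $J$ in \cite[Theorem 3.5]{SZ}.
\end{itemize}
In Section 3 we show that the first holds globally for every regular local semi-Dirichlet form, that the third always holds, and that a transformation rule is valid without the fourth. The second can fail, by Example \ref{exC}.

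The proof of Theorem \ref{T1} combines positivity with Taylor's formula, in the tradition of \cite{Cou} and of the proofs of the Beurling-Deny formula in \cite{Al,An}. The main new step is Proposition \ref{key}, where the sector condition is tested on a regularization of the complex function $|u|^{1+\ii\lambda}$. Test functions with a logarithmic phase were used by Cialdea and Maz'ya \cite{CM} to study $L^p$-dissipativity of differential operators, and a logarithmic gauge appears in \cite{MV}.

\section{Representation and domination of forms on open sets of $\R^n$}

We use the following standard facts about a coercive closed form $(\E,D(\E))$ with resolvent $(G_\beta)_{\beta>0}$; see \cite[Lemma I.2.12, Theorems I.2.13 and I.4.4]{MR}.
\begin{enumerate}
\item[(F1)] If $u_k\to u$ in $L^2$ and $\sup_k\E(u_k)<\infty$, then $u\in D(\E)$, $u_k\to u$ weakly in $D(\E)$, and $\E(u)\le\liminf\E(u_k)$.
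\item[(F2)] $\E(u,v)=\lim_{\beta\to\infty}\beta(u-\beta G_\beta u,v)$ for $u,v\in D(\E)$.
\item[(F3)] The form is semi-Dirichlet if and only if, for all $u\in D(\E)$, the function $w=u^+\wedge1$ lies in $D(\E)$ and $\E(w,u-w)\ge0$. The same then holds for $w=u\wedge a$, $a\ge0$.
\end{enumerate}

The results of \S2.1 and \S2.2 are needed again in Section 3. We therefore prove them on a locally compact separable metric space $E$, carrying a Radon measure $m$ with full support. If $E$ is compact, $\Delta$ is an isolated point of $E_\Delta$.

We fix a uniformly dense linear subspace $\C$ of $C_0(E)$ such that
\begin{equation}\label{adm}
\phi(u)\in\C\quad\text{whenever }u\in\C,\ \phi\in C^\infty(\R),\ \phi(0)=0 .
\end{equation}
By polarization, $\C$ is an algebra. For compact $L$, we write $L\prec\chi$ if $\chi\in\C$, $0\le\chi\le1$ and $\chi=1$ near $L$. By density and (\ref{adm}), such a $\chi$ exists with support in any given neighbourhood of $L$. Condition (MP) for a bilinear form on $\C$ is defined as before, with $E$ in place of $U$.

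\subsection{Jumping, killing and energy measures}

\begin{lem}\label{mp}
Let $T_j$ be sub-Markovian operators on $L^p(E;m)$ and let $c_j>0$. If $\E(u,v)=\lim_jc_j\int(u-T_ju)v\,dm$ for all $u,v\in\C$, then $\E$ satisfies {\rm(MP)}.
\end{lem}

\begin{proof}
Let $f_k,g_k$ satisfy the hypothesis of (MP), and let $T=T_j$. For $y$ outside one null set,
$$
\sum_kr_kTf_k(y)\le\max_{x\in E_\Delta}\sum_kr_kf_k(x)
$$
for all rational vectors $(r_k)$, and hence for all real ones. For $r_k=g_k(y)$, the maximum is attained at $x=y$. Thus $\sum_k(f_k-Tf_k)g_k\ge0$ a.e. Now integrate and let $j\to\infty$.
\end{proof}

For the rest of \S2.1, $\E$ is a bilinear form on $\C$ satisfying (MP). Let $\mathcal A$ be the algebra of functions on $E_\Delta\times E$ spanned by $(r+f(x))g(y)$, with $r\in\R$ and $f,g\in\C$. Let $\mathcal T$ consist of those $F\in\mathcal A$ that vanish on $d$. Writing $F=F-F(y,y)$, we see that $\mathcal T$ is spanned by the functions $f^\sharp g(y)$. By (MP),
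$$
\Lambda\Big(\sum_kf_k^\sharp\,g_k(y)\Big):=\sum_k\E(f_k,g_k)
$$
is a well-defined positive linear functional on $\mathcal T$.

Suppose that $G\in C_0(E_\Delta\times E)$ is supported in $E_\Delta\times L$ and that $L\prec\chi$. Apply the Stone-Weierstrass theorem and multiply by $\chi(y)$. This shows that
\begin{equation}\label{SW}
\text{for every }\varepsilon>0\text{ there is }G'\in\mathcal A\text{ with }|G-G'|\le\varepsilon\chi(y).
\end{equation}
Hence, for $u\in\C$, the positive functional $G\mapsto\Lambda((u^\sharp)^2G)$ on $\mathcal A$ is given by a unique positive Radon measure $M_u$ on $E_\Delta\times E$. Polarization gives signed Radon measures $M_{u,v}$ with
$$
\int G\,dM_{u,v}=\Lambda(u^\sharp v^\sharp G),\qquad G\in\mathcal A .
$$
By construction, $(w^\sharp)^2M_{u,v}=u^\sharp v^\sharp M_w$. The open sets $\{w^\sharp\ne0\}$, $w\in\C$, cover $E_\Delta\times E\backslash d$. So the measures $(w^\sharp)^{-2}M_w$ glue to a positive Radon measure $\Pi$ on $E_\Delta\times E\backslash d$, and
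$$
M_{u,v}=u^\sharp v^\sharp\,\Pi\quad\text{off }d.
$$
If $L$ is compact and $V$ is an open neighbourhood of $d$, then $(E_\Delta\times L)\backslash V$ is compact and so has finite $\Pi$-measure.

We define $2J$ and $K$ as the restrictions of $\Pi$ to $E\times E\backslash d$ and to $\{\Delta\}\times E\cong E$, respectively. We define $\mu^c_{\br{u,v}}$ as the restriction of $M_{u,v}$ to $d\cong E$, and $\mu_{\br{u,v}}$ as the $y$-marginal of $M_{u,v}$. We abbreviate $\br{u,u}$ to $\br u$ in subscripts. Since $u^\sharp v^\sharp=u^\sharp v(y)+v^\sharp u(y)-(uv)^\sharp$, we have for $f\in\C$
\begin{align}\label{energy}
\int f\,d\mu_{\br{u,v}}&=\int f\,d\mu^c_{\br{u,v}}+\int u^\sharp v^\sharp f(y)\,d\Pi\nonumber\\
&=\E(u,vf)+\E(v,uf)-\E(uv,f).
\end{align}
The positivity of $\Lambda$ also gives
\begin{equation}\label{mono}
(w^\sharp)^2\le\sum_i(u_i^\sharp)^2\quad\Longrightarrow\quad M_w\le\sum_iM_{u_i}.
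\end{equation}

\begin{lem}\label{taylor}
Let $F\in\mathcal T$, $u_1,\dots,u_N\in\C$, $g_{ij}\in C_0(E)$ and $S=\sum_i(u_i^\sharp)^2$. Put $R:=F-\sum_{i,j}g_{ij}(y)u_i^\sharp u_j^\sharp$. Suppose that for every $\varepsilon>0$ we have $|R|\le\varepsilon S$ on some neighbourhood of $d$. Then $F\in L^1(\Pi)$ and
\begin{equation}\label{tay}
\Lambda(F)=\sum_{i,j}\int g_{ij}\,d\mu^c_{\br{u_i,u_j}}+\int F\,d\Pi .
\end{equation}
\end{lem}

\begin{proof}
We first note that, for $H\in\mathcal T$, $f_k,h_k\in\C$ and $G_k\in C_0(E_\Delta\times E)$,
\begin{equation}\label{star}
H\ge\sum_kG_kf_k^\sharp h_k^\sharp\quad\Longrightarrow\quad\Lambda(H)\ge\sum_k\int G_k\,dM_{f_k,h_k}.
\end{equation}
Indeed, replace each $G_k$ by an element of $\mathcal A$ as in (\ref{SW}). The error is at most $\varepsilon\chi(y)\sum_k((f_k^\sharp)^2+(h_k^\sharp)^2)$, which is $\varepsilon$ times a fixed element of $\mathcal T$. Apply $\Lambda$ and let $\varepsilon\to0$.

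Now choose a compact $L$ such that $R$ vanishes for $y\notin L$, and let $L\prec\chi$. Given $\varepsilon$, let $V$ be an open neighbourhood of $d$ on which $|R|\le\varepsilon S$. Take $h\in C_0(E_\Delta\times E\backslash d)$ with $0\le h\le1$ and $h=1$ on $(E_\Delta\times L)\backslash V$. By compactness, there are finitely many $w_l\in\C$ with $\sum_l(w_l^\sharp)^2>0$ on $\supp[h]$. Thus $hR=G\sum_l(w_l^\sharp)^2$ with $G\in C_0(E_\Delta\times E\backslash d)$, and
$$
\Big|F-\sum_{i,j}g_{ij}(y)u_i^\sharp u_j^\sharp-G\sum_l(w_l^\sharp)^2\Big|=|(1-h)R|\le\varepsilon S\chi(y).
$$
This shows that $F\in L^1(\Pi)$. Applying (\ref{star}) to $\pm F$, we get
$$
\Big|\Lambda(F)-\sum_{i,j}\int g_{ij}(y)\,dM_{u_i,u_j}-\int hR\,d\Pi\Big|\le\varepsilon\Lambda(S\chi(y)).
$$
Also $\int|(1-h)R|\,d\Pi\le\varepsilon\Lambda(S\chi(y))$. So the two sides of (\ref{tay}) differ by at most $2\varepsilon\Lambda(S\chi(y))$, and $\varepsilon$ is arbitrary.
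\end{proof}

In particular, $\Lambda(F)=\int F\,d\Pi$ if $F\in\mathcal T$ vanishes near $d$. Taking $F=(u^\sharp)^2f(y)$ with $\supp[f]\cap\supp[u]=\emptyset$, we see that $\mu^c_{\br u}$ is carried by $\supp[u]$. Taking $F=u^\sharp v(y)$ with $u$ constant near $\supp[v]$, we get
$$
\E(u,v)=\int2u^\sharp v(y)\,dJ+\int uv\,dK .
$$
So $J$ and $K$ are the jumping and killing measures of \cite{HMS,SZ}.

\subsection{Consequences of the sector condition}

\begin{prop}\label{key}
Let $\E$ be a nonnegative bilinear form on $\C$ that satisfies {\rm(MP)} and (\ref{sector}). Let $u\in\C$.

\noindent(i) We have $\E_1(u)\le3\kappa^2\big(\mu_{\br u}(\supp[u])+(u,u)\big)$.

\noindent(ii) If $J=0$, then (\ref{two}) holds with $\Q(u,v):=\frac12\mu^c_{\br{u,v}}(E)+\int uv\,dK$.
\end{prop}

\begin{proof}
The form $\E_1$ satisfies (MP). It has the same $\mu^c$ and $J$ as $\E$, and its killing measure is $K_1:=K+m$. In this proof, $\Lambda$ and $\mu_{\br u}$ refer to $\E_1$. We extend $\Lambda$ linearly and $\E_1$ bilinearly to complex functions. By continuity in $\kappa$ we may assume that $\tau:=\sqrt{\kappa^2-1}>0$.

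\medskip\noindent{\it Step 1: the numerical range.} Let $f,g\in\C$ be orthonormal for the symmetric part of $\E_1$, and let $\sigma=\E_1(f,g)=-\E_1(g,f)$. Then
$$
1+\sigma^2=\E_1(f,f+\sigma g)\le\kappa(1+\sigma^2)^{1/2},
$$
so $|\sigma|\le\tau$. By Gram-Schmidt, $|\E_1(f,g)-\E_1(g,f)|\le2\tau\E_1(f)^{1/2}\E_1(g)^{1/2}$ for all $f,g\in\C$. Hence
\begin{equation}\label{range}
|\im\E_1(z,\bar z)|\le\tau\re\E_1(z,\bar z),\qquad z\in\C+\ii\C .
\end{equation}

\medskip\noindent{\it Step 2: the test function.} Let $\supp[u]\prec\chi$ and put
$$
e:=\E_1(u),\qquad q:=\frac12\int\chi\,d\mu_{\br u}=\frac12\Lambda\big((u^\sharp)^2\chi(y)\big).
$$
By (\ref{energy}), $\frac12\E_1(u^2,\chi)=e-q$. For $\lambda,\varepsilon>0$ define on $E_\Delta$
$$
\rho:=(u^2+\varepsilon^2)^{1/2},\qquad Z:=\rho^{1+\ii\lambda},\qquad z:=Z-\varepsilon^{1+\ii\lambda}.
$$
Then $z\in\C+\ii\C$ by (\ref{adm}), and $z\chi=z$. Set
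$$
W:=\Lambda\big(Z^\sharp\,\bar Z(y)\chi(y)\big)=\E_1(z,\bar z)+\varepsilon^{1-\ii\lambda}\E_1(z,\chi).
$$
We have $\re(Z^\sharp\bar Z(y))=\frac12(u^2)^\sharp+\frac12|Z^\sharp|^2$. Moreover $|Z^\sharp|^2\le(1+\lambda^2)(\rho^\sharp)^2$ and $|\rho^\sharp|\le|u^\sharp|$. Since $\Lambda$ is positive,
$$
\re W\le(e-q)+(1+\lambda^2)q=e+\lambda^2q .
$$
Let $s:=(\re\E_1(z,\bar z))^{1/2}$. By (\ref{sector}), $|W-\E_1(z,\bar z)|\le C\varepsilon s$ with $C=\kappa\E_1(\chi)^{1/2}$. Thus $s^2\le e+\lambda^2q+C\varepsilon s$, and $s$ stays bounded as $\varepsilon\to0$. Now (\ref{range}) gives, for fixed $\lambda$,
\begin{equation}\label{ImW}
|\im W|\le\tau(e+\lambda^2q)+O(\varepsilon).
\end{equation}

To compute $\im W$, put $t=t(x,y):=\log(\rho(y)/\rho(x))$. Then
$$
\im(Z^\sharp\bar Z(y))=\rho(x)\rho(y)\sin\lambda t,\qquad\tfrac12(u^2)^\sharp=\rho(x)\rho(y)\sinh t .
$$
Therefore
\begin{equation}\label{defF}
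\im W=\lambda(e-q)+\Lambda(F),\qquad F:=\rho(x)\rho(y)(\sin\lambda t-\lambda\sinh t)\chi(y)\in\mathcal T .
\end{equation}

\medskip\noindent{\it Step 3: proof of (i).} For all real $t$,
$$
|\sin\lambda t-\lambda t|\le\tfrac12\lambda^2t^2\le\lambda^2(\cosh t-1),\qquad|\sinh t-t|\le\cosh t-1 .
$$
Also $2\rho(x)\rho(y)(\cosh t-1)=(\rho^\sharp)^2\le(u^\sharp)^2$. Hence $|F|\le\frac12(\lambda^2+\lambda)(u^\sharp)^2\chi(y)$, and so $|\Lambda(F)|\le(\lambda^2+\lambda)q$. Letting $\varepsilon\to0$ in (\ref{ImW}) and (\ref{defF}), we obtain
$$
\lambda(e-q)\le\tau(e+\lambda^2q)+(\lambda^2+\lambda)q .
$$
The choice $\lambda=2\tau$ yields
$$
e\le4(1+\tau+\tau^2)q\le6\kappa^2q=3\kappa^2\int\chi\,d\mu_{\br u}.
$$
Shrinking the support of $\chi$ to $\supp[u]$ proves (i).

\medskip\noindent{\it Step 4: proof of (ii).} Let $J=0$. For fixed $\varepsilon$, the function $t$ is bounded and $|t|\le|u^\sharp|/\varepsilon$, so $|F|\le C_{\varepsilon,\lambda}|u^\sharp|^3$. Lemma \ref{taylor}, with $g_{ij}=0$, gives
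$$
\Lambda(F)=\int F(\Delta,y)K_1(dy)=\int\Big(\varepsilon\rho\sin\lambda t(\Delta,\cdot)-\frac\lambda2u^2\Big)\chi\,dK_1=-\frac\lambda2\int u^2dK_1+O(\varepsilon).
$$
Since $q=\frac12\mu^c_{\br u}(E)+\frac12\int u^2dK_1$, we have $q+\frac12\int u^2dK_1=\Q_1(u)$. In particular $q\le\Q_1(u)$. So (\ref{ImW}) and (\ref{defF}) imply
$$
\lambda\,|e-\Q_1(u)|\le\tau\big(e+\lambda^2\Q_1(u)\big),\qquad\lambda>0 .
$$
For $\lambda=\kappa+\tau$ we have $\lambda-\tau=\kappa$ and $1+\tau\lambda=\kappa\lambda$, so $e\le\lambda^2\Q_1(u)$. For $\lambda=\kappa-\tau$ we have $\lambda+\tau=\kappa$ and $1-\tau\lambda=\kappa\lambda$, so $e\ge\lambda^2\Q_1(u)$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}--\ref{T4}}

We now take $E=U$ and $\C=C_0^\infty(U)$. At $x=\Delta$ we set $\eta_i=0$ and $1\wedge|x-y|^2=1$. For a relatively compact open subset $O$ of $U$, we choose $\overline O\prec\chi$ and put
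$$
\xi_i(x):=x_i\chi(x),\qquad S_O:=(\chi^\sharp)^2+\sum_{i=1}^n(\xi_i^\sharp)^2 .
$$
Consider these functions on $U_\Delta\times\overline O$. Wherever $\chi^\sharp=0$, and in particular near $d$, we have $\xi_i^\sharp=y_i-x_i$. So $S_O$ equals $|x-y|^2$ near $d$ and is strictly positive off $d$. By compactness,
\begin{equation}\label{SO}
1\wedge|x-y|^2\le CS_O,\qquad|\xi_i^\sharp-\eta_i|\le CS_O\qquad\text{on }U_\Delta\times\overline O .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Suppose that (\ref{LK}) holds, and let $f_k,g_k$ satisfy the hypothesis of (MP). For each $y$, the function $x\mapsto\sum_kg_k(y)f_k(x)$ has a nonnegative maximum at $y$. Hence $\sum_kg_k\partial_if_k\equiv0$, the matrix $(\sum_kg_k\partial_i\partial_jf_k)$ is nonpositive definite, and $\sum_kg_kf_k\ge0$. In $\sum_k\E(f_k,g_k)$, the drift term and the compensator therefore vanish, and the remaining terms are nonnegative. This proves (MP).

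Next we prove uniqueness, in a local form. Suppose that (\ref{LK}) holds for $u\in C_0^\infty(U)$ and $v\in C_0^\infty(O)$. Pairs with disjoint supports determine $J$ on $U\times O\backslash d$. Then, taking $u$ equal to $1$, $x_i$ and $x_ix_j$ near $\supp[v]$, we determine $K$, $b_i$ and $\nu_{ij}$ on $O$, in this order.

Now assume (MP), and let $\Pi,J,K$ be as in \S2.1. The function $S_O$ is $\Pi$-integrable on $U_\Delta\times\overline O$, so (\ref{SO}) gives the integrability required of $J$. On $O$, define $\nu_{ij}:=\mu^c_{\br{\xi_i,\xi_j}}$ and
\begin{equation}\label{drift}
\br{b_i,g}:=-\E(\xi_i,g)+\int(\xi_i^\sharp-\eta_i)g(y)\,d\Pi,\qquad g\in C_0^\infty(O).
\end{equation}
Then $\nu$ is symmetric and nonnegative definite, and $b_i$ is a distribution on $O$. For $u\in C_0^\infty(U)$ and $v\in C_0^\infty(O)$, let
$$
F:=\Big(u^\sharp-\sum_i\xi_i^\sharp\,\partial_iu(y)\Big)v(y).
$$
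By Taylor's formula, Lemma \ref{taylor} applies with $u_i=\xi_i$ and $g_{ij}=-\frac12v\,\partial_i\partial_ju$. It gives
$$
\E(u,v)-\sum_i\E(\xi_i,v\partial_iu)=-\frac12\sum_{i,j}\int v\,\partial_i\partial_ju\,d\nu_{ij}+\int F\,d\Pi .
$$
Inserting (\ref{drift}) with $g=v\partial_iu$, we get (\ref{LK}). By local uniqueness, the definitions for different $O$ agree. So (\ref{LK}) holds on $C_0^\infty(U)$.

For the last assertion, (MP) holds by Lemma \ref{mp}, and $\E(u,\cdot)$ is a distribution because it is the pointwise limit of a sequence of distributions.
\end{proof}

Applying Lemma \ref{taylor} to $u^\sharp v^\sharp f(y)$, $f\in C_0^\infty(O)$, and comparing with (\ref{energy}), we also find
\begin{equation}\label{muc}
\mu^c_{\br{u,v}}=\sum_{i,j=1}^n\partial_iu\,\partial_jv\;\nu_{ij},\qquad u,v\in C_0^\infty(U).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Theorem \ref{T1} applies to $\E(u,v)=-\int vAu\,dm$. By (\ref{energy}), $\mu_{\br u}=(A(u^2)-2uAu)\,m$. Hence $\mu:=\mu_{\br\chi}+\sum_i\mu_{\br{\xi_i}}$ has a density in $L^p(U;m)$.

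On $O$, both $|\nu_{ij}|$ and the $y$-marginal of $S_O\Pi$ are at most $\mu$. By (\ref{SO}) and (\ref{drift}), it follows that $\nu_{ij}$, $K$, $b_i$ and the $y$-marginal of $(1\wedge|x-y|^2)J$ have densities in $L^p_{loc}(U;m)$. Write $\nu_{ij}=a_{ij}m$, $K=cm$, $b_i=\beta_im$, and disintegrate $2J(dxdy)=N(y,dx)m(dy)$. Then (\ref{LK}) becomes (\ref{pointwise}) for $u\in C_0^\infty(U)$. Uniqueness follows from Theorem \ref{T1}.

Denote the right side of (\ref{pointwise}) by $\mathcal Lu$. Let $u\in C_0^2(U)$. Choose $u_k\in C_0^\infty(U)$ converging to $u$ in $C^2$, with supports in a fixed compact set $L$. Choose $O\supset L$ and $L\prec\psi\in C_0^\infty(O)$. Taylor's formula and the integrability of the coefficients give $\mathcal Lu_k\to\mathcal Lu$ in $L^p(O;m)$. For a.e. $y\notin O$,
$$
|\mathcal L(u_k-u)(y)|\le\|u_k-u\|_\infty N(y,L)\le\|u_k-u\|_\infty A\psi(y).
$$
Thus $Au_k\to\mathcal Lu$ in $L^p(U;m)$. Since $A$ is closed, $u\in D(A)$ and $Au=\mathcal Lu$.
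\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
(i) Condition (MP) holds by (F2) and Lemma \ref{mp}. For compact $L$, consider the Fr\'echet space of test functions supported in $L$. Its inclusion into $D(\E)$ has a closed graph, since both spaces embed continuously in $L^2(U;m)$. The inclusion is therefore continuous, and $\E(u,\cdot)$ is a distribution. Theorem \ref{T1} applies.

(ii) By (\ref{muc}), $N_O(u)=\mu_{\br u}(O)+(u,u)$. So (\ref{dom}) follows from Proposition \ref{key}(i). The integrability of $J$ gives
\begin{equation}\label{C1}
N_O(u)\le C(\|u\|_\infty+\|\nabla u\|_\infty)^2,\qquad u\in C_0^\infty(O),
\end{equation}
with $C$ depending on $O$. Hence the mollifications of a compactly supported Lipschitz function are bounded in $D(\E)$, and (F1) applies.

(iii) We estimate the two terms of (\ref{drift}). The first is bounded by a constant times $N_O(g)^{1/2}$, by (\ref{sector}) and (\ref{dom}). Since $O$ has diameter at most $\delta$, $\xi_i^\sharp-\eta_i$ vanishes on $O\times O$. For $x\notin O$ we have $g(y)=g^\sharp(x,y)$. So the second term equals $\int_{U_\Delta\times O}(\xi_i^\sharp-\eta_i)g^\sharp\,d\Pi$, which has the same bound by (\ref{SO}) and the Cauchy-Schwarz inequality. The assertion on the order follows from (\ref{C1}) and a partition of unity.

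We turn to the converse. The form satisfies (MP) by the first paragraph of the proof of Theorem \ref{T1}. Let $u\in C_0^\infty(U)$ and $\supp[u]\prec\chi$. Choose a smooth $\phi_\varepsilon$ with $\phi_\varepsilon(t)=t$ on $[0,1]$, $0\le\phi_\varepsilon'\le1$, and $\phi_\varepsilon'=0$ outside $[-\varepsilon,1+\varepsilon]$. Put
$$
\omega_\varepsilon(t):=t-\phi_\varepsilon(t),\qquad\psi_\varepsilon(t):=\int_0^t\phi_\varepsilon'(r)\omega_\varepsilon(r)\,dr .
$$
Then $|\psi_\varepsilon'|\le\varepsilon$. Since $\omega_\varepsilon$ is nondecreasing, for all real $s,t$,
$$
(\phi_\varepsilon(t)-\phi_\varepsilon(s))\omega_\varepsilon(t)-(\psi_\varepsilon(t)-\psi_\varepsilon(s))=\int_s^t\phi_\varepsilon'(r)(\omega_\varepsilon(t)-\omega_\varepsilon(r))\,dr\ge0 .
$$
Take $t=u(y)$ and $s=u(x)$, multiply by $\chi(y)$, and use (MP). This gives
$$
\E(\phi_\varepsilon(u),u-\phi_\varepsilon(u))\ge\E(\psi_\varepsilon(u),\chi).
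$$
By Proposition \ref{key}(i) and (\ref{mono}), $\E_1(\phi_\varepsilon(u))=O(1)$ and $\E_1(\psi_\varepsilon(u))=O(\varepsilon^2)$. So (F1) shows that $w:=u^+\wedge1\in D(\E)$ and $\E(w,u-w)\ge0$.

As $w(u-w)\ge0$, we get $\E_1(w)\le\E_1(w,u)$, and so $\E_1(w)\le\kappa^2\E_1(u)$. Now approximate any $u\in D(\E)$ by test functions. This bound and (F1) show that $w\in D(\E)$ and $\E(w,u-w)\ge0$ still hold. By (F3), the form is semi-Dirichlet.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Suppose that (\ref{local}) is the restriction of a semi-Dirichlet form. By uniqueness of the characteristics and (\ref{muc}), $\Q$ is the form in Proposition \ref{key}(ii). This proves (\ref{two}), and hence (c). The restriction of a closed form is closable, so (\ref{two}) gives (a). The drift term equals $\E_1(u,v)-\Q_1(u,v)$, so (b) follows from (\ref{sector}) and (\ref{two}).

Conversely, (b) and (c) show that $\E$ is nonnegative, that $\E_1(u)$ and $\Q_1(u)$ are comparable, and that (\ref{sector}) holds for some $\kappa$. By (a), $\E$ is closable. Its closure is a semi-Dirichlet form by the last part of Theorem \ref{T3}.

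The constants are shown to be optimal in Example \ref{exB}.
\end{proof}

\begin{rem}\label{recover}
We deduce the theorems of \cite{SZ}. For $g\in C_0^\infty(U^\delta)$, the function $\eta_ig^\sharp$ vanishes outside a compact subset of $U\times U$ and is bounded by $\|\nabla g\|_\infty|x-y|^2$. So we may define
\begin{equation}\label{Psi}
\br{\Psi_i^\delta,g}:=-\br{b_i,g}-\frac12\Big(\sum_j\int\partial_jg\,d\nu_{ij}+2\int\eta_ig^\sharp\,dJ\Big).
\end{equation}
With $g=v\partial_iu$, we see that (\ref{SZform}) equals the first two terms of (\ref{LK}). Thus Theorem \ref{T3} gives the conclusions of \cite[Theorem 1.4 and Corollary 2.9]{SZ} without their extra assumptions.

In Theorem \ref{T2}, suppose that $p=2$ and that also $C_0^\infty(U)\subset D(\hat A)$. Let $O$ be relatively compact in $U^\delta$, take $\chi=1$ near the closed $\delta$-neighbourhood of $\overline O$, and let $g\in C_0^\infty(O)$. By (\ref{energy}) and (\ref{muc}), the expression in parentheses in (\ref{Psi}) differs by at most $C\|g\|_\infty$ from
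$$
\int\chi\,d\mu_{\br{\xi_i,g}}=-(A\xi_i,g)-(g,\hat A(\xi_i\chi))+(\xi_ig,\hat A\chi).
$$
This is also bounded by $C\|g\|_\infty$, and $b_i$ is a measure. So $\Psi_i^\delta$ is a measure, which is \cite[Theorem 1.2]{SZ}.
\end{rem}

\subsection{Sharpness of the results}

\begin{exa}\label{exA}
Let $U=\R^2$ and $m=dx$. Let $\gamma:\R\to[-1,1]$ be continuous and not locally of bounded variation. The uniformly elliptic form
$$
\E(u,v)=\int\big(\nabla u\cdot\nabla v+\gamma(x_2)\,\partial_2u\,\partial_1v\big)dx,\qquad u,v\in H^1(\R^2),
$$
and its dual are both semi-Dirichlet forms. Test functions belong to $D(A)$, with $Au=\partial_1^2u+\partial_2^2u+\gamma(x_2)\partial_1\partial_2u$. Here $b=0$ and $\nu_{12}=\gamma(x_2)dx$, so $\Psi_1^\delta=\frac12\gamma'(x_2)$ is not a measure. Thus Theorem \ref{T2} applies, while the conclusion of \cite[Theorem 1.2]{SZ} fails. For the dual form, $b_1=\gamma'(x_2)$ has order exactly one.
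\end{exa}

\begin{exa}\label{exB}
Let $U=(0,\infty)$, $m=dx$, $r>0$ and
$$
\E(u,v)=\int_0^\infty u'v'\,dx+\frac{r-1}2\int_0^\infty\frac{u'v}x\,dx,\qquad\Q(u,v)=\int_0^\infty u'v'\,dx .
$$
Substituting $u(x)=x^{1/2}f(\log x)$ and $v(x)=x^{1/2}g(\log x)$, we get
$$
\E(u,v)=\int_\R\Big(f'g'+\frac{r-1}2f'g+\frac r4fg\Big)ds,\qquad\Q(u)=\int_\R\Big(f'^2+\frac14f^2\Big)ds,
$$
and $(u,u)=\int e^{2s}f^2ds$. For real $\theta$,
$$
\Big|\theta^2+\frac r4+\ii\,\frac{r-1}2\theta\Big|\le\kappa\Big(\theta^2+\frac r4\Big),\qquad\kappa:=\frac{r+1}{2\sqrt r}.
$$
By Plancherel's theorem, (\ref{sector}) holds with this $\kappa$, and (a)--(c) hold as well. The two constants in (\ref{two}) are $r\wedge r^{-1}$ and $r\vee r^{-1}$. Take $0\ne f_0\in C_0^\infty((-2,-1))$ and $f(s)=f_0(s/N)$. Then $\E_1(u)/\Q_1(u)\to r$ as $N\to\infty$. Since $r$ and $r^{-1}$ give the same $\kappa$, and every $\kappa\ge1$ occurs, both constants are optimal.
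\end{exa}

\begin{exa}\label{exC}
This example rests on the phenomenon behind Babenko's conditional bases \cite{Ba}: changes of sign are unbounded for a norm whose Fourier weight vanishes at one frequency.

Let $U=\R$, $m(dx)=dx/(1+|x|)$ and $0<\alpha<1$. Write $(1-\zeta)^\alpha=1-\sum_{k\ge1}p_k\zeta^k$. Then $p_k>0$, $\sum p_k=1$ and $p_1=\alpha$. On $L^2(\R;ds)$ consider
$$
B(f,g):=\int\Big(f(s)-\sum_kp_kf(s-k)\Big)g(s)\,ds .
$$
Its symbol $(1-e^{-\ii\theta})^\alpha$ has argument at most $\alpha\pi/2$ in modulus, and
\begin{equation}\label{B}
B(f,f)=\frac12\sum_kp_k\int(f(s)-f(s-k))^2ds .
\end{equation}
Put $Tu(s):=3^su(27^s)$ and $\E(u,v):=B(Tu,Tv)$, on the space of all $u\in L^2(m)$ with $Tu\in L^2(ds)$. This is the $L^2$-space of the Radon measure $m+x^{-1/3}I_{\{x>0\}}dx$. The form $\E_1$ is bounded on it, and $C_0^\infty(\R)$ is dense in it.

The sector condition holds with $\kappa=1/\cos(\alpha\pi/2)$. The form is closable by (\ref{B}) and Fatou's lemma, since convergence in $L^2(m)$ gives a.e. convergence along a subsequence. Moreover,
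$$
\E(u,v)=\int9^s\Big(u(27^s)-\sum_k3^{-k}p_k\,u(27^{s-k})\Big)v(27^s)\,ds,
$$
and $\sum3^{-k}p_k\le1$, so (MP) holds. By Theorems \ref{T1} and \ref{T3}, the closure is a semi-Dirichlet form with core $C_0^\infty(\R)$.

Let $\phi(t):=\frac14t\cos(\pi\log_3|t|)$, with $\phi(0)=0$. Its Lipschitz constant is $\frac14(1+\pi^2/\log^23)^{1/2}<1$. For an interval $H$ of integer length $N$, let $u_H(x)=x^{-1/3}$ if $x>0$ and $\log_{27}x\in H$, and $u_H(x)=0$ otherwise. Then $Tu_H=I_H$ and $T(\phi(u_H))(s)=\frac14\cos(\pi s)I_H(s)$. By (\ref{B}),
$$
\E_1(u_H)\le\sum_kp_k(k\wedge N)+\int_0^\infty\frac{x^{-2/3}}{1+x}dx=o(N),\qquad\E(\phi(u_H))\ge\frac{\alpha(N-1)}{16},
$$
where the second bound uses only the term $k=1$. Hence
\begin{equation}\label{blow}
\E(\phi(u_H))/\E_1(u_H)\to\infty\quad\text{as }N\to\infty .
\end{equation}

Suppose that a symmetric Dirichlet form on $L^2(m)$ had domain $D(\E)$. By the closed graph theorem, its norm would be equivalent to that of $\E$. Normal contractions do not increase the norm of a symmetric Dirichlet form, and this contradicts (\ref{blow}). So no such form exists, although $\kappa$ can be arbitrarily close to $1$.

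For $H=[-N,0]$, all the $u_H$ are supported in $[0,1]$, so equivalence already fails on a fixed compact set. For $H=[0,N]$, we have $\|u_H\|_\infty=1$. Condition $(\E.5)$ of \cite{Os} (see also \cite[\S2.1]{MSW}) implies that $\E(w)\le C\E_1(u)$ for normal contractions $w$ of $u$, with $C$ depending on $u$ only through $\|u\|_\infty$. So $(\E.5)$ fails for this regular form.
\end{exa}

\section{Transformation rule and comparison theorem for regular semi-Dirichlet forms}

We begin with a lemma that needs no topology. Write $\|u\|_\E:=\E_1(u)^{1/2}$.

\begin{lem}\label{alg}
Let $(\E,D(\E))$ be a semi-Dirichlet form on an arbitrary $\sigma$-finite measure space, and let $u,v\in D(\E)$ be bounded. Then $\phi(u)\in D(\E)$ for all $\phi\in C^2(\R)$ with $\phi(0)=0$. Moreover, $uv\in D(\E)$ and
\begin{equation}\label{prod}
\|uv\|_\E\le2\kappa(\|u\|_\infty+\|v\|_\infty)(\|u\|_\E+\|v\|_\E).
\end{equation}
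\end{lem}

\begin{proof}
Let $a\ge0$ and $w=(u-a)^+$. By (F3), $\E_1(u-w,w)\ge0$. So $\E_1(w)\le\E_1(u,w)$, and $\|w\|_\E\le\kappa\|u\|_\E$. The same applies to $-u$. By Taylor's formula,
$$
\phi(u)=\phi'(0)u+\int_0^{\|u\|_\infty}\big(\phi''(a)(u-a)^++\phi''(-a)(-u-a)^+\big)da .
$$
The integrand is continuous in $L^2$ and bounded in $D(\E)$. Applying (F1) to the Riemann sums, we get $\phi(u)\in D(\E)$. For $\phi(t)=t^2$ we get $\|u^2\|_\E\le4\kappa\|u\|_\infty\|u\|_\E$. Now (\ref{prod}) follows from $4uv=(u+v)^2-(u-v)^2$.
\end{proof}

From now on, $E$ and $m$ are as in \S2.1 and $(\E,D(\E))$ is a regular semi-Dirichlet form on $L^2(E;m)$. That is, $\C:=C_0(E)\cap D(\E)$ is dense in $D(\E)$ and uniformly dense in $C_0(E)$. By Lemma \ref{alg}, $\C$ satisfies (\ref{adm}). By (F2) and Lemma \ref{mp}, $\E$ satisfies (MP) on $\C$. So all the results of \S2.1 and \S2.2 apply.

\begin{thm}\label{T5}
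Let $u_1,\dots,u_N,v\in\C$, $u=(u_1,\dots,u_N)$, and $\Phi\in C^1(\R^N)$ with $\Phi(0)=0$. Write $\Phi_i$ and $\Phi_{ij}$ for the partial derivatives.

\noindent(i) We have $\Phi(u)\in\C$ and $d\mu^c_{\br{\Phi(u),v}}=\sum_i\Phi_i(u)\,d\mu^c_{\br{u_i,v}}$.

\noindent(ii) If $\Phi\in C^2(\R^N)$, then
\begin{align*}
\E(\Phi(u),v)={}&\sum_i\E(u_i,\Phi_i(u)v)-\frac12\sum_{i,j}\int_E\Phi_{ij}(u)v\,d\mu^c_{\br{u_i,u_j}}\\
&+\int_{E\times E\backslash d}2\Big(\Phi(u)^\sharp-\sum_i\Phi_i(u(y))u_i^\sharp\Big)v(y)J(dxdy)\\
&+\int_E\Big(\Phi(u)-\sum_i\Phi_i(u)u_i\Big)v\,dK,
\end{align*}
and all the integrals converge absolutely.
\end{thm}

\begin{proof}
(i) Choose polynomials $\Phi^{(k)}$ that vanish at $0$ and converge to $\Phi$ in $C^1$ on a cube containing $u(E_\Delta)$. By Proposition \ref{key}(i) and (\ref{mono}), the functions $\Phi^{(k)}(u)\in\C$ are bounded in $D(\E)$. So $\Phi(u)\in\C$ by (F1).

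Let $S=\sum_i(u_i^\sharp)^2$. Then $\Phi(u)^\sharp=\sum_i\Phi_i(u(y))u_i^\sharp+o(S^{1/2})$, uniformly as $S\to0$. For $f\in\C$, apply Lemma \ref{taylor} to $F=\Phi(u)^\sharp v^\sharp f(y)$ and the family $u_1,\dots,u_N,v$. This gives
$$
\Lambda(F)-\int F\,d\Pi=\sum_i\int f\,\Phi_i(u)\,d\mu^c_{\br{u_i,v}}.
$$
By (\ref{energy}), the left side equals $\int f\,d\mu^c_{\br{\Phi(u),v}}$.

(ii) Applying (i) to $\Phi_i-\Phi_i(0)$, we get $\Phi_i(u)v\in\C$. Hence
$$
F:=\Big(\Phi(u)^\sharp-\sum_i\Phi_i(u(y))u_i^\sharp\Big)v(y)\in\mathcal T .
$$
By Taylor's formula, Lemma \ref{taylor} applies with $g_{ij}=-\frac12\Phi_{ij}(u)v$. Then (\ref{tay}) is the stated identity.
\end{proof}

\begin{thm}\label{T6}
(i) For every relatively compact open set $O\subset E$, there is a symmetric Dirichlet form $\Q^O$ on $L^2(O;m)$ such that $C_0(O)\cap D(\Q^O)=C_0(O)\cap D(\E)$, and $\E_1(u)\le3\kappa^2\Q^O_1(u)$ on this space.

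\noindent(ii) Suppose that $J=0$. Then $\Q(u,v)=\frac12\mu^c_{\br{u,v}}(E)+\int uv\,dK$, $u,v\in\C$, is closable. Its closure is a regular symmetric Dirichlet form with domain $D(\E)$, and (\ref{two}) holds for all $u\in D(\E)$.
\end{thm}

\begin{proof}
(i) We use relaxation, as in \cite{Mo}. The space $\C_O:=C_0(O)\cap D(\E)$ is dense in $L^2(O;m)$. For $u\in L^2(O;m)$, put
$$
\Q^O(u):=\inf\Big\{\liminf_{k\to\infty}\mu_{\br{u_k}}(O):u_k\in\C_O,\ u_k\to u\text{ in }L^2(O;m)\Big\}.
$$
The lower semicontinuous envelope of a nonnegative quadratic form is again a quadratic form (cf. \cite[Theorem 11.10]{DM}). So $\Q^O$ is a closed symmetric form on $\{\Q^O<\infty\}\supset\C_O$.

By (\ref{mono}), $\Q^O(\phi(u))\le\Q^O(u)$ for smooth $\phi$ with $\phi(0)=0$ and $|\phi'|\le1$. By lower semicontinuity, the same holds for $\phi(t)=t^+\wedge1$. Hence $\Q^O$ is a Dirichlet form. If $\Q^O(u)<\infty$, then Proposition \ref{key}(i) and (F1) show that $u$, extended by $0$, lies in $D(\E)$ and satisfies $\E_1(u)\le3\kappa^2\Q_1^O(u)$.

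(ii) By Proposition \ref{key}(ii), (\ref{two}) holds on the core $\C$. So $\Q$ is closable, its closure has domain $D(\E)$, and (\ref{two}) extends to $D(\E)$. The Markov property follows from (\ref{mono}) and lower semicontinuity, as in (i). Regularity is inherited from $\E$.
\end{proof}

\begin{rem}\label{auto}
(i) Theorem \ref{T6}(i) shows that \cite[Assumption 3.4]{SZ} always holds. The same proof, with $\C_O=C_0^\infty(O)$, shows that \cite[Assumption 2.8]{SZ} holds for every semi-Dirichlet form with $C_0^\infty(U)\subset D(\E)$.

(ii) Suppose, as in \cite[\S3]{SZ}, that $u^\sharp v(y)$ is $J$-integrable for all $u,v\in\C$. Then the co-symmetric diffusion part
$$
\ell(u,v):=\E(u,v)-\int u^\sharp v(y)\,d\Pi-\frac12\mu^c_{\br{u,v}}(E)
$$
is defined, and Theorem \ref{T5} gives $\ell(\Phi(u),v)=\sum_i\ell(u_i,\Phi_i(u)v)$. This is the rule of \cite[Theorem 3.5(ii)]{SZ}. Theorem \ref{T5} itself requires no condition on $J$.

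(iii) By Theorem \ref{T6}(ii), every regular local semi-Dirichlet form satisfies the local control condition \cite[Assumption 2.3]{MMS}, with a single Dirichlet form on all of $E$. By (\ref{prod}), every quasi-regular semi-Dirichlet form satisfies \cite[Assumption 2.3]{MSW}. That assumption can therefore be deleted from the Fukushima type decomposition \cite[Theorem 2.4]{MSW}.
\end{rem}

\end{document}
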